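\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dom}{\mathrm{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\oh}{\mathbb{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ann}{\mathbb{A}}

\title[Non-Hausdorff $L^2$-cohomology of a Stein domain]{An elementary proof
that the $L^2$-cohomology of a smoothly bounded Stein domain can fail to be
Hausdorff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W05, 32C35}

\begin{document}
\begin{abstract}
Chakrabarti and Shaw proved that on Ohsawa's Stein domain, which has smooth
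boundary in a compact complex surface, the $L^2$ $\dbar$-operator from
$(2,0)$-forms to $(2,1)$-forms has non-closed range. We give a short proof: the
operator is injective, and there are explicit nonzero square integrable forms
$u_n$ with $|\dbar u_n|\leq |u_n|/n$ at every point. The method also shows that
the $L^2$-cohomology is non-Hausdorff in degrees $(0,1)$ and $(1,1)$, and it
answers their question whether a certain $(2,1)$-form lies in the closure of the
range.
\end{abstract}
\maketitle

\section{Introduction}
On a Stein manifold, every smooth $\dbar$-closed $(p,q)$-form with $q>0$ is
$\dbar$-exact. By the work of H\"ormander \cite{Ho}, the same holds for square
integrable forms on a Stein domain which is relatively compact in a Stein
manifold. In both settings the range of $\dbar$ is therefore closed. One may ask
whether the $L^2$ range remains closed when the ambient manifold is no longer
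Stein. Chakrabarti and Shaw showed that it need not:

\begin{theorem}[{\cite[Theorem~1.1]{CS}}]\label{thm-main}
Some compact complex surface $X$ contains a Stein domain $\oh$ with smooth
boundary on which the operator $\dbar$, acting from $L^2_{2,0}(\oh)$ to
$L^2_{2,1}(\oh)$, has non-closed range. In particular, the quotient topology of
$H^{2,1}_{L^2}(\oh)$ is not Hausdorff.
\end{theorem}

Our purpose is to give an elementary proof for the same one-parameter family of
examples as in \cite{CS}. Thus $X$ is the product of $\p^1$ with an elliptic
curve, and $\oh$ is the domain found by Ohsawa \cite{Oh}, which has real analytic
boundary and is biholomorphic to the product of $\cx^*=\cx\setminus\{0\}$ with an
annulus.

The argument of \cite{CS}, the only earlier proof known to us, shows that closed
range would force a discontinuous CR function on $b\oh$ to extend
holomorphically. It relies on $L^2$ Serre duality, Hodge theory on $X$, the
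regularity of the $\dbar$-Neumann operator in fractional Sobolev spaces, and the
$\dbar$-Cauchy problem. The proof below needs only Laurent series, Fubini's
theorem and the closed graph theorem. The domain $\oh$ is a family of rotating
half-planes parametrized by the elliptic curve. Undoing the rotation and taking a
logarithm, we get a function $s$ which maps each half-plane conformally onto a
horizontal strip. The key point is that $\dbar s$ has constant length, although
$s$ is unbounded. It follows at once that the forms
\[
u_n=\frac{1}{s+in}\,\frac{dz}{z}\wedge\frac{dw}{w},
\qquad\text{where } s=\log\frac{zw}{\abs{w}},
\]
violate the estimate which closed range would imply. The complete proof is in
Section~\ref{sec-proof}, and it uses no result of \cite{CS}.

Non-Hausdorff Dolbeault groups of non-Stein domains go back to Serre \cite{Se}
and Malgrange \cite{Ma}; see \cite{Sh} for a survey. Disproving closed range by
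means of slowly varying test functions is a familiar method on unbounded domains.
For instance, closed range fails on planar domains containing arbitrarily large
discs \cite{HM}, and in the plane it is equivalent to a Poincar\'e inequality
\cite{GLR}. The passage from rotating half-planes to strips is also familiar,
from the work of Kiselman \cite{Ki} and Barrett \cite{Ba} on worm domains. What
we add is the choice of test forms on the bounded domain $\oh$.

At the end of \cite{CS}, the authors ask about the $L^2$-cohomology of $\oh$ in
other degrees, and whether a specific $(2,1)$-form $g$, which they show to be
outside the range of $\dbar$, belongs to its closure. In
Section~\ref{sec-further}, which is not needed for Theorem~\ref{thm-main}, we
show that $H^{0,1}_{L^2}(\oh)$ and $H^{1,1}_{L^2}(\oh)$ are non-Hausdorff, and
that $g$ does belong to the closure.

\section{Definitions and notation}
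Let $\Omega$ be a domain in a compact Hermitian manifold $X$, and let
$L^2_{p,q}(\Omega)$ be the space of $(p,q)$-forms $u$ with
$\norm{u}^2=\int_\Omega\abs{u}^2dV<\infty$. Another metric on $X$ gives an
equivalent norm, so we are free to choose the metric. We use the maximal
realization of $\dbar$: a square integrable form $u$ is in $\dom(\dbar)$ when the
distribution $\dbar u$ is square integrable. This is a closed operator. The group
$H^{p,q}_{L^2}(\Omega)$ is the quotient of its kernel in $L^2_{p,q}(\Omega)$ by
its range in $L^2_{p,q}(\Omega)$. Since the kernel is closed, the quotient is
Hausdorff exactly when the range is closed.

Fix a bidegree. The restriction of $\dbar$ to $\dom(\dbar)\cap(\ker\dbar)^\perp$
is a closed operator and a bijection onto the range of $\dbar$. If that range is
closed, the inverse is bounded by the closed graph theorem. Hence there is then a
constant $C$ such that (cf.\ \cite[Theorem~1.1.1]{Ho})
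\begin{equation}\label{eq-closed}
\norm{u}\leq C\norm{\dbar u}
\qquad\text{for all } u\in\dom(\dbar)\cap(\ker\dbar)^\perp .
\end{equation}

We write $dA$ for Lebesgue measure on $\cx$. On a surface, the norm of a
$(2,0)$-form does not involve the metric: if $u=F\,dz_1\wedge dz_2$ in any
holomorphic coordinates, then
\begin{equation}\label{eq-invariant}
\abs{u}^2dV=\tfrac14\,u\wedge\overline{u}=\abs{F}^2\,dA(z_1)\,dA(z_2).
\end{equation}

\section{The proof of Theorem~\ref{thm-main}}\label{sec-proof}
\subsection{The domain $\oh$}
Fix $\beta>0$. Let $\e$ be the elliptic curve obtained from $\cx^*$ by
identifying $w$ with $e^{2\pi\beta}w$, and write $[w]$ for the class of $w$.
Ohsawa's domain in $X=\p^1\times\e$ is
\[
\oh=\{(z,[w])\in\cx^*\times\e:\ \Re(zw)>0\}.
\]
The function $w/\abs{w}$, the form $\psi=dw/w$ and the measure
$d\mu=\abs{w}^{-2}dA(w)$ are well defined on $\e$, and $\mu(\e)<\infty$. As in
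\cite{CS}, we give $X$ the product of the Fubini--Study and flat metrics for
which $\phi=dz/(1+\abs{z}^2)$ and $\psi$ are orthonormal.

The map $(z,[w])\mapsto(zw/\abs{w},[w])$ is a real analytic diffeomorphism of
$X$, and it carries $\oh$ onto the product of the right half-plane with $\e$. A
half-plane is a hemisphere of $\p^1$, so $\oh$ is connected and has smooth, real
analytic boundary.

The principal branch of the logarithm maps the right half-plane onto the strip
\[
S=\{x+iy:\ x\in\rl,\ \abs{y}<\pi/2\},
\]
and $\tau\mapsto e^{\tau/(i\beta)}$ identifies $S/2\pi\beta\mathbb{Z}$ with the
annulus $\ann=\{e^{-\pi/(2\beta)}<\abs{W}<e^{\pi/(2\beta)}\}$. Therefore
$W=e^{\log(zw)/(i\beta)}$ is well defined on $\oh$, and $(z,W)$ maps $\oh$
biholomorphically onto $\cx^*\times\ann$, with inverse
$(z,W)\mapsto(z,[z^{-1}W^{i\beta}])$. Hence $\oh$ is Stein.

\begin{lemma}\label{lem-injective}
If $u\in L^2_{2,0}(\oh)$ and $\dbar u=0$, then $u=0$.
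\end{lemma}
\begin{proof}
Write $u=F\,dz\wedge dW$, with $F$ holomorphic on $\cx^*\times\ann$, and expand
$F=\sum_{k\in\mathbb{Z}}a_k(W)z^k$. By \eqref{eq-invariant} and Parseval's
identity on the circles $\abs{z}=r$, for each $k$ we have
\[
\norm{u}^2\geq 2\pi\int_\ann\int_0^\infty\abs{a_k(W)}^2r^{2k+1}\,dr\,dA(W).
\]
No power of $r$ is integrable on $(0,\infty)$, so every $a_k$ vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Define a smooth function $s:\oh\to S$ and a nowhere vanishing holomorphic
$2$-form $\Theta$ on $\oh$ by
\[
s=\log\frac{zw}{\abs{w}},\qquad \Theta=\frac{dz}{z}\wedge\psi .
\]
Locally $s=\log(zw)-\log\abs{w}$, and the first term is holomorphic. Hence
\begin{equation}\label{eq-dbars}
\dbar s=-\tfrac12\,\overline{\psi}.
\end{equation}
For fixed $[w]$, the map $z\mapsto s$ is conformal from the half-plane
$\{\Re(zw)>0\}$ onto $S$, with derivative $1/z$. So \eqref{eq-invariant} gives,
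for every continuous function $h$ on $S$,
\begin{equation}\label{eq-norm}
\norm{h(s)\,\Theta}^2
=\int_\e\int_{\Re(zw)>0}\abs{h(s)}^2\,\frac{dA(z)}{\abs{z}^2}\,d\mu
=\mu(\e)\int_S\abs{h}^2dA.
\end{equation}

For $n\geq4$, let
\[
u_n=\frac{\Theta}{s+in}.
\]
If $s=x+iy\in S$, then $y+n>n/2$, so that $\abs{s+in}^2\geq x^2+n^2/4$. By
\eqref{eq-norm} it follows that $0<\norm{u_n}<\infty$. By \eqref{eq-dbars},
\begin{equation}\label{eq-key}
\dbar u_n=\frac{\overline{\psi}\wedge u_n}{2(s+in)},
\qquad\text{so}\qquad
\abs{\dbar u_n}=\frac{\abs{u_n}}{2\abs{s+in}}\leq\frac{\abs{u_n}}{n}
\end{equation}
at every point of $\oh$. Thus $u_n\in\dom(\dbar)$ and
$\norm{\dbar u_n}\leq\norm{u_n}/n$. By Lemma~\ref{lem-injective}, $u_n$ is
orthogonal to $\ker\dbar=\{0\}$. Therefore \eqref{eq-closed} holds for no
constant $C$. The range of $\dbar$ in $L^2_{2,1}(\oh)$ is not closed, and
$H^{2,1}_{L^2}(\oh)$ is not Hausdorff. \qed

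\section{Other degrees, and a form in the closure of the range}
\label{sec-further}
We now apply the function $s$ to the questions raised in \cite[Section~5]{CS}.
The definition of $W$ gives $\arg(zw)=\beta\log\abs{W}$ and
$i\beta\,dW/W=dz/z+\psi$. In the coordinates $(z,W)$ we therefore have
\begin{equation}\label{eq-product}
s=\log\abs{z}+i\beta\log\abs{W},\quad
\Theta=i\beta\,\frac{dz\wedge dW}{zW},\quad
dV=\frac{\beta^2\,dA(z)\,dA(W)}{(1+\abs{z}^2)^2\abs{W}^2}.
\end{equation}

\begin{proposition}
The groups $H^{0,1}_{L^2}(\oh)$ and $H^{1,1}_{L^2}(\oh)$ are not Hausdorff.
\end{proposition}
\begin{proof}
For $n\geq4$ let $f_n=z/(s+in)$. Since
$\abs{\Theta}=(1+\abs{z}^2)/\abs{z}\geq\abs{z}$, we have
$0<\abs{f_n}\leq\abs{u_n}$, so $f_n$ is a nonzero element of $L^2(\oh)$. As in
\eqref{eq-key}, $\abs{\dbar f_n}\leq\abs{f_n}/n$.

Let $F\in L^2(\oh)$ be holomorphic. The only integer $k$ for which
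$r^{2k+1}(1+r^2)^{-2}$ is integrable on $(0,\infty)$ is $k=0$. So the proof of
Lemma~\ref{lem-injective}, with the measure $dV$ of \eqref{eq-product}, shows
that $F$ is a function of $W$ alone (as was observed in \cite[Lemma~4.2]{CS}).
The map $(z,W)\mapsto(-z,W)$ then preserves $F$, $s$ and $dV$, and it changes the
sign of $f_n$. Hence $(f_n,F)=0$, and the functions $f_n$ violate
\eqref{eq-closed}.

A square integrable holomorphic $1$-form can be written as $G\,dz+F\psi$ with $F$
and $G$ holomorphic. Since $dz$ and $\psi$ are pointwise orthogonal,
$F\in L^2(\oh)$ and $(f_n\psi,\,G\,dz+F\psi)=(f_n,F)=0$. Also
$\abs{f_n\psi}=\abs{f_n}$ and $\abs{\dbar(f_n\psi)}=\abs{\dbar f_n}$. So the
$(1,0)$-forms $f_n\psi$ violate \eqref{eq-closed} as well.
\end{proof}

The second assertion of the next result is \cite[Proposition~5.4]{CS}, for which
we include a short proof. The first was left open there.

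\begin{proposition}\label{prop-g}
The form $g=\overline{\phi}\wedge\phi\wedge\psi$ lies in the closure of the range
of $\dbar$ in $L^2_{2,1}(\oh)$. It does not lie in the range.
\end{proposition}
\begin{proof}
The form $g$ has length $1$, so it is square integrable. Put
$x=\Re s=\log\abs{z}$ and, for $n\geq1$,
\[
\lambda=\frac{\abs{z}^2}{1+\abs{z}^2}=\frac{1}{1+e^{-2x}},
\qquad h_n(s)=\frac{1}{1+e^{-s/n}}.
\]
Since $\dbar\lambda=z(1+\abs{z}^2)^{-2}\,d\overline{z}$, we have
$\dbar(\lambda\Theta)=g$. On $S$ we have $\Re e^{-s/n}>0$ and
$1-h_n(s)=h_n(-s)$, whence
\[
\abs{h_n}\leq\min(1,e^{x/n}),\qquad \abs{1-h_n}\leq\min(1,e^{-x/n}).
\]
The same two bounds hold with $\lambda$ in place of $h_n$. Consequently
\[
\abs{\lambda-h_n}\leq 2e^{-\abs{x}/n},\qquad
\abs{h_n'}=\frac{\abs{h_n(1-h_n)}}{n}\leq\frac{e^{-\abs{x}/n}}{n}.
\]
By \eqref{eq-norm}, the form $v_n=(\lambda-h_n(s))\Theta$ is square integrable.
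By \eqref{eq-dbars} we have
$\dbar v_n-g=\frac12h_n'(s)\,\overline{\psi}\wedge\Theta$, so \eqref{eq-norm}
also gives
\[
\norm{\dbar v_n-g}^2\leq\frac{\pi\mu(\e)}{4n^2}\int_\rl e^{-2\abs{x}/n}\,dx
=\frac{\pi\mu(\e)}{4n}.
\]
Thus $v_n\in\dom(\dbar)$ and $\dbar v_n\to g$.

Suppose now that $\dbar v=g$ with $v\in L^2_{2,0}(\oh)$. Then
$v=(\lambda-F)\Theta$ with $F$ holomorphic on $\cx^*\times\ann$. By
\eqref{eq-invariant}, \eqref{eq-product} and Fubini's theorem, there is a
$W\in\ann$ for which
$\int_{\cx^*}\abs{\lambda-F(z,W)}^2\abs{z}^{-2}dA(z)<\infty$. The mean value $a$
of $F(\cdot,W)$ on the circle $\abs{z}=r$ is independent of $r$, and the
Cauchy--Schwarz inequality on each circle yields
\[
\int_0^\infty\abs{\frac{r^2}{1+r^2}-a}^2\,\frac{dr}{r}<\infty .
\]
Convergence at $0$ forces $a=0$, and convergence at $\infty$ forces $a=1$. This
is a contradiction.
\end{proof}

\bigskip
\noindent{\bf Remarks:}
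(1) Proposition~\ref{prop-g} gives a second proof of Theorem~\ref{thm-main},
which avoids even the closed graph theorem.

\smallskip
\noindent
(2) By \cite[Proposition~5.3]{CS}, the restriction of $\dbar$ to forms
$f(z)\,dz\wedge\psi$ has closed range. The forms $u_n$ are not of this kind,
because the imaginary part $\arg(zw)$ of $s$ depends on $w$. This imaginary part
is essential. The form $\dbar\log\abs{z}$ is unbounded near the boundary tori
$\{0\}\times\e$ and $\{\infty\}\times\e$, and adding $i\arg(zw)$ to $\log\abs{z}$
replaces it by the bounded form $-\frac12\overline{\psi}$.

\end{document}
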